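\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\id}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Smooth Hilbert Schemes on Quadrics}
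\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a smooth quadric hypersurface over an algebraically closed field of
characteristic zero. We index the Hilbert polynomials of closed subschemes of
$Q$ by integer partitions, and determine all of the partitions for which the
Hilbert scheme is smooth. This answers a question of Skjelnes and Smith for
quadrics of every dimension, including the Grassmannian of lines in $\PP^3$.
The answer depends on the parity of $\dim Q$.
\end{abstract}

\maketitle

\section{Overview}

\noindent
Hilbert schemes can have arbitrarily bad singularities \cite{Vak06}, which makes
the smooth ones valuable. For projective space, Skjelnes and Smith
\cite[Theorem~A]{SS23} list all of them, building on
\cite{Fog68,RS97,Sta20,Ram19}. In the same article, they ask what becomes of this
list on a smooth toric variety, a complete intersection, or a Grassmannian. On
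quadrics and Grassmannians, earlier work treats special Hilbert polynomials, such
as those of hypersurfaces in linear subspaces \cite{Seo19,Jeo26} and rational
curves of low degree \cite{CHY}. We know of no complete classification on a
variety of dimension at least three other than projective space. This article
provides one for every smooth quadric.

We work over an algebraically closed field $\kk$ of characteristic zero. Let
$Q\subset\PP^{n+1}$ be a smooth quadric of dimension $n$. All of its Hilbert
schemes are smooth when $n\leqslant2$ by \cite{Fog68}, so we assume that
$n\geqslant3$. The largest linear subspaces in $Q$ have dimension
$m\coloneqq\lfloor n/2\rfloor$. For a positive integer $d$, set
\[
 h_d(t)\coloneqq
 \begin{cases}
  \binom{t+d-1}{d-1} & \text{if $d\leqslant m+1$,}\\[3pt]
  \binom{t+d-1}{d-1}+\binom{t+d-2}{d-1} & \text{if $d\geqslant m+2$.}
 \end{cases}
\]
This is the Hilbert polynomial of a linear space or a quadric of dimension $d-1$.
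Given an integer partition
$\lambda=(\lambda_1\geqslant\dotsb\geqslant\lambda_e\geqslant1)$, let $c_i$ be the
number of indices $j<i$ such that $\lambda_j=m+1$, and define
\[
 \sigma_i(\lambda)\coloneqq i-1-\lfloor c_i/2\rfloor
 \qquad\text{and}\qquad
 p_\lambda(t)\coloneqq\sum_{i=1}^{e}h_{\lambda_i}\bigl(t-\sigma_i(\lambda)\bigr).
\]
We abbreviate $\Hilb^{p_\lambda}$ to $\Hilb^\lambda$, and write $d^a$ for a part
$d$ repeated $a\geqslant1$ times.

\begin{theorem}\label{t:main}
Apart from the reduced point that parametrizes $Q$ itself, the nonempty Hilbert
schemes on $Q$ are the schemes $\Hilb^\lambda(Q)$ with $\lambda_1\leqslant n$. Let
$\mu$ consist of the parts of $\lambda$ less than $n$, and let $\tau$ consist of
the parts that are at most $m$. The scheme $\Hilb^\lambda(Q)$ is smooth if and
only if either
\begin{itemize}
\item $\lambda$ has no part equal to $1$ and one of the following holds:
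 \begin{enumerate}
 \item[1.] the number of parts equal to $m+1$ is zero or odd,
 \item[2.] no part equals $m$,
 \item[3.] $n$ is even and $\tau=(m)$, or $\tau$ begins with $(m,m)$, or $\tau$
   begins with $(m,m-1)$ and has at least three parts;
 \end{enumerate}
\item $\mu=(d^a,1)$ for some $d\geqslant2$ and one of the following holds:
 \begin{enumerate}
 \item[1.] $a=1$,
 \item[2.] $d\geqslant3$ and $d\neq m+1$,
 \item[3.] $d=m+1\geqslant3$, and either $a$ is even or $n=4$,
 \item[4.] $d=2$, $n\geqslant4$, and $a\geqslant4$,
 \item[5.] $d=2$, $n=3$, and $a$ is odd with $a\geqslant7$; or
 \end{enumerate}
\item $\mu$ is $(1)$, $(1,1)$, or $(1,1,1)$.
\end{itemize}
\end{theorem}

\noindent
In the third condition of the first case, the hypothesis that $n$ is even applies
to all three shapes of $\tau$.

\subsection*{Comparing quadrics with projective space}
The number of parts equal to $1$ is the largest number of isolated points that a
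subscheme can have. On projective space, a partition with no such part always
gives a smooth Hilbert scheme. On quadrics, this fails for every $n\geqslant5$.
The cause is a family of non-Cartier divisors on linear sections of rank $4$. When
$n$ is odd, these divisors specialize to complete intersections on sections of
rank $3$. When $n$ is even, there are no sections of rank $3$ in the relevant
dimension, and singularities appear only when a residual subscheme fits inside the
vertex of a section of rank $4$. Smooth Hilbert schemes on $Q$ may also be
disconnected, as the two families of $m$-planes show when $n$ is even.

\subsection*{Strategy and earlier techniques}
Ideals fixed by a Borel subgroup of the orthogonal group need not be monomial.
However, they become monomial on one affine chart, and Section~\ref{s:non} shows
that this suffices to control their Hilbert polynomials. That section uses
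filtrations of monomial ideals as in \cite{MS05}, and adapts the analysis of sums
of Hilbert polynomials in \cite{SSS26}. Sections~\ref{s:def} and~\ref{s:none}
treat partitions with no part equal to $1$ by combining Fogarty's factorization of
flat ideals with linkage. Sections~\ref{s:sing} and~\ref{s:main} add points, as
\cite{CN12,Ram19} do on projective space.

\subsection*{Scope}
The proofs rely on two features of quadrics: all smooth quadrics in $\PP^{n+1}$
are projectively equivalent, and the Schubert varieties in an odd-dimensional
quadric form a chain. We do not address positive characteristic, complete
intersections of higher degree, larger Grassmannians, or toric varieties.

\section{Nonempty Hilbert Schemes}\label{s:non}

\noindent
This section identifies the Hilbert polynomials of subschemes of $Q$. For
partitions with no part equal to $1$, it also determines their Hilbert functions.

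\subsection*{Integer partitions and Hilbert series}
Set $G_d\coloneqq(1-T)^{-d}$ for $d\leqslant m+1$ and
$G_d\coloneqq(1+T)(1-T)^{-d}$ for $d\geqslant m+2$. The series
$G_\lambda\coloneqq\sum_iT^{\sigma_i(\lambda)}G_{\lambda_i}$ has Hilbert polynomial
$p_\lambda$. Comparing leading coefficients, one part size at a time, shows that
$p_\lambda$ determines $\lambda$.

We call $\lambda$ \emph{classical} if it has no part greater than $m+1$ and at most
one part equal to $m+1$. In this case $\sigma_i(\lambda)=i-1$, so $p_\lambda$ is
the polynomial attached to $\lambda$ in \cite{SS23}. For nonempty $\lambda$, the
coefficient of $T$ in $G_\lambda$ is at most $\lambda_1+2$. If $\lambda$ is
classical, it equals $\lambda_1$ when there is one part and $\lambda_1+1$
otherwise.

A closed subscheme $Z\subseteq\PP^N$ has \emph{type} $\lambda$ if its homogeneous
coordinate ring has Hilbert series $G_\lambda$ and $H^1(\PP^N,\II_Z(j))=0$ for all
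$j$. For nonempty $Z$, this vanishing says that the coordinate ring has depth at
least $2$, so $Z$ is connected and has no zero-dimensional associated points. By
cohomology and base change, having type $\lambda$ is an open condition on
$\Hilb^\lambda(\PP^N)$. We use two facts about projective space.
\begin{itemize}
\item[(P1)] A subscheme of dimension less than $m$ has Hilbert polynomial $p_\nu$
 for a partition $\nu$ with parts at most $m$. This is Macaulay's theorem; see
 \cite[\S4.3]{BH93}.
\item[(P2)] If $\nu$ is classical, has no part equal to $1$, and
 $\nu_1\leqslant N$, then $\Hilb^\nu(\PP^N)$ is smooth. Its points are residual
 flags and, in particular, have type $\nu$; see \cite[Theorems~A and~3.2]{SS23}.
\end{itemize}

The first lemma extends the algorithm in \cite[Lemma~2.1]{SSS26}.

\begin{lemma}\label{l:slack}
Let $\kappa$ be a partition and let $p(t)=\sum_ih_{\kappa_i}(t-s_i)$ for some
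integers $s_i\leqslant\sigma_i(\kappa)$. Call $\sigma_i(\kappa)-s_i$ the
\emph{slack} of the $i$th part. Then $p=p_\lambda$ for a partition $\lambda$
obtained by adding parts to $\kappa$. If a part of size $d\geqslant2$ has positive
slack, then a part of each size less than $d$ is added. If no part of size at
least $3$ has positive slack, then all added parts equal $1$ and their number is
the total slack of the parts of size $2$.
\end{lemma}

\begin{proof}
As $h_1=1$, the slack of a part of size $1$ is irrelevant. Let $d\geqslant2$ be the
largest size of a part with positive slack, and let $h_d(t-s)$ be its term. We have
\[
 h_d(t-s)=h_d(t-s-1)+
 \begin{cases}
  h_{d-1}(t-s) & \text{if $d\neq m+2$,}\\
  h_{d-1}(t-s)+h_{d-1}(t-s-1) & \text{if $d=m+2$.}
 \end{cases}
\]
Insert the new parts after all existing parts of size at least $d-1$. This leaves
$\sigma$ unchanged on the earlier parts and does not decrease it on the later
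ones. On the new parts, $\sigma$ is at least $s+1$, and it is at least $s+2$ when
$d=m+2$. Hence, the new parts have positive slack, whereas the total slack in size
$d$ drops by one. Iterating proves all of the assertions.
\end{proof}

The next statement is contained in \cite[Proposition~2.8 and Theorem~5.6]{SSS26}.
We include a short proof.

\begin{lemma}\label{l:gg}
A globally generated coherent sheaf $\mathcal F$ on $\PP^N$ of dimension less than
$m\leqslant N$ has Hilbert polynomial $p_\nu$ for a partition $\nu$ with parts at
most $m$. If $\nu$ has no part equal to $1$, then $\mathcal F$ is the structure
sheaf of a subscheme of type $\nu$.
\end{lemma}

\begin{proof}
Write $\mathcal F$ as a quotient of a trivial bundle. Passing to an initial
submodule degenerates it flatly to a sum $\bigoplus_j\OO_{Z_j}$ with each $Z_j$
nonempty. Merging the partitions given by (P1), Lemma~\ref{l:slack} yields the
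first assertion. When there are at least two summands, two terms have $s_i=0$. One
of them has positive slack, so $\nu$ has a part equal to $1$. Thus, if $\nu$ has no
such part, then (P2) and semicontinuity give $h^0(\mathcal F)\leqslant1$. It
follows that $\mathcal F$ is a quotient of $\OO_{\PP^N}$, and (P2) applies.
\end{proof}

To construct subschemes, we use basic double links \cite{LR83}.

\begin{lemma}\label{l:exist}
If $\lambda$ has no part equal to $1$ and $\lambda_1\leqslant n$, then $Q$ contains
a subscheme of type $\lambda$ that has, for each part $d$, a generically reduced
irreducible component of dimension $d-1$.
\end{lemma}

\begin{proof}
Let $S$ be the coordinate ring of $\PP^{n+1}$. Suppose that $Z'\subset Y$, where
$Y$ is a linear space or an integral quadric of dimension at least $2$, and let
$\ell\notin I_Y$ be a linear form. The ideal $I\coloneqq I_Y+\ell I_{Z'}$ fits into
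an exact sequence
\begin{equation}\label{e:bdl}
 0\longrightarrow(S/I_{Z'})(-1)\longrightarrow S/I\longrightarrow
 S/(I_Y+\id\ell)\longrightarrow0 .
\end{equation}
We induct on the length of $\lambda$, starting from the empty scheme. Set
$d\coloneqq\lambda_1$. When $d\leqslant m$, we work inside a fixed $m$-plane
$L'\subset Q$. Let $Z'$ realize $\lambda$ without its first part, let $Y$ be a
$d$-plane containing $Z'$, and let $\ell$ be general. When $\lambda$ is classical
and $d=m+1$, take the same $Z'\subset L'$. Choose an $m$-plane $L\subset Q$ meeting
$L'$ in a general hyperplane, let $Y$ be the span of $L\cup L'$, and let $\ell$
define $L$ in $Y$. The resulting scheme lies in $L\cup L'$.

When $\lambda$ is not classical, let $Z'$ realize $\lambda$ without its first part
if $d\geqslant m+2$, and without its first two parts if $d=m+1$. Choose a
$(d+1)$-plane $\Lambda$ containing $Z'$. The quadric $Y\coloneqq Q\cap\Lambda$ has
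rank at least $2d+2-n\geqslant3$, and we take $\ell$ to be general. The required
planes exist because of the bounds on the coefficient of $T$. In each case,
\eqref{e:bdl} shows that $I$ defines the desired subscheme.
\end{proof}

\subsection*{Borel-fixed points}
Assume for the moment that $n=2m+1$. Let
$S\coloneqq\kk[x_0,\dotsc,x_m,z,y_m,\dotsc,y_0]$, let $Q$ be defined by
$q\coloneqq x_0y_0+\dotsb+x_my_m-z^2$, and set $R\coloneqq S/\id q$. The
substitutions in $\operatorname{SO}(q)$ that are triangular for the displayed
order of the variables form a Borel subgroup $B$. It contains the torus
$(x_i,y_i)\mapsto(t_ix_i,t_i^{-1}y_i)$ and, for all $s\in\kk$, the substitutions
\begin{align}
 (x_i,y_k)&\mapsto(x_i+sx_k,\;y_k-sy_i)\quad\text{where $k<i$,}\label{e:root1}\\
 (z,y_i)&\mapsto(z+sx_i,\;y_i+2sz+s^2x_i).\label{e:root2}
\end{align}
By the Bruhat decomposition, each closed $B$-stable subset of $Q$ is the zero set
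of an initial segment of the variables.

\begin{proposition}\label{p:borel}
Let $n=2m+1$ and let $Z\subsetneq Q$ be a $B$-fixed subscheme. There exist a flat
limit $Z^0$ of $Z$ under a one-parameter subgroup of $\operatorname{GL}_{n+2}$, a
subscheme $X\subseteq Z^0$, a partition $\kappa$, and integers
$s_i\leqslant\sigma_i(\kappa)$ with the following properties. Let $r$ and $a$ be
the numbers of parts of $\kappa$ greater than $m+1$ and equal to $m+1$. Let $\nu$
consist of the remaining parts, and set $\rho\coloneqq r+\lceil a/2\rceil$.
\begin{enumerate}
\item[(a)] The ring $S/I_X$ is free over $\kk[y_0,\dotsc,y_m]$ and has Hilbert
 series $\sum_{i\leqslant r+a}T^{s_i}G_{\kappa_i}$.
\item[(b)] The sheaf $\mathcal F\coloneqq(\II_X/\II_{Z^0})(\rho)$ is generated by
 $(I_X)_\rho$ and has Hilbert polynomial $p_\nu$.
\item[(c)] The Hilbert polynomial of $Z$ is $\sum_ih_{\kappa_i}(t-s_i)$.
\end{enumerate}
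\end{proposition}

\begin{proof}
\emph{Step 1: a monomial ideal.}
The chart $y_m=1$ in $Q$ is an affine space with coordinates $z$ and $x_i,y_i$ for
$i<m$, on which $x_m=z^2-\sum_{i<m}x_iy_i$. The substitutions \eqref{e:root1} with
$i=m$ translate the coordinates $y_k$. Hence, the ideal of $Z$ on this chart is
extended from a nonzero ideal $\fa\subseteq P[z]$, where
$P\coloneqq\kk[x_0,\dotsc,x_{m-1}]$. The torus acts on the variables of $P[z]$ with
independent weights, so $\fa$ is monomial. The substitutions \eqref{e:root1} and
\eqref{e:root2} with $i<m$ show that it is strongly stable: replacing a variable in
a monomial of $\fa$ by an earlier one gives a monomial of $\fa$. Consequently,
$\fa:z^\infty=\fb P[z]$ for a nonzero strongly stable ideal $\fb\subseteq P$, and
the set $\mathcal M$ of monomials in $\fb P[z]\setminus\fa$ is finite. Set
$a\coloneqq|\mathcal M|$.

\emph{Step 2: parts greater than $m+1$.}
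For $0\leqslant j\leqslant m$, let $\fb_j$ be obtained by setting
$x_j=\dotsb=x_{m-1}=1$ in the generators of $\fb$. Thus $\fb_0=P$ and $\fb_m=\fb$.
By strong stability, $\fb_{j-1}\supseteq\fb_j$ are extended from ideals of
$\kk[x_0,\dotsc,x_{j-1}]$ whose quotient has finite length. Refine this inclusion
by deleting one minimal monomial at a time. We obtain a chain from $P$ to $\fb$,
say with $r$ steps, whose $i$th quotient is
$(P/\id{x_0,\dotsc,x_{j_i-1}})(-s_i)$, where
$1\leqslant j_1\leqslant\dotsb\leqslant j_r\leqslant m$. Each step raises the largest
degree of a generator by at most one. Therefore $s_i\leqslant i-1$, and $\fb$ is
generated in degrees at most $r$. Set $\kappa_i\coloneqq2m+2-j_i$. Since $R$ is
free over $P$, the ring $R/\fb R$ is filtered by the domains
$R/\id{x_0,\dotsc,x_{j_i-1}}$ and has Hilbert series
$\sum_{i\leqslant r}T^{s_i}G_{\kappa_i}$.

\emph{Step 3: parts equal to $m+1$.}
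Define $\|x^\alpha z^k\|\coloneqq2|\alpha|+k$. Write $g\in\mathcal M$ as
$g_0x^\alpha z^k$, where $g_0$ is a minimal generator of $\fb$. For each proper
divisor $x^\beta$ of $x^\alpha$, strong stability puts both $g_0x^\beta$ and
$g_0x^\beta z$ in $\mathcal M$. We also have $g_0x^\alpha z^l\in\mathcal M$ for
$l\leqslant k$. Hence, every integer between $\|g_0\|\leqslant2r$ and $\|g\|$ is the
norm of an element of $\mathcal M$. List $\mathcal M$ in order of nondecreasing
norm. The element $g$ having $c$ predecessors then satisfies
\begin{equation}\label{e:norm}
 \|g\|\leqslant2r+c .
\end{equation}
For $i=r+c+1$, set $\kappa_i\coloneqq m+1$ and
$s_i\coloneqq\lceil\|g\|/2\rceil\leqslant r+\lceil c/2\rceil=\sigma_i(\kappa)$.

Every minimal generator $g$ of $\fa$ satisfies $\lceil\|g\|/2\rceil\leqslant\rho$.
This is clear when $g$ is a minimal generator of $\fb$. If $z$ divides $g$, then
$g/z\in\mathcal M$, so $\|g\|\leqslant2r+a$. Otherwise, some $g/x_i$ lies in
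$\mathcal M$, so the even integer $\|g\|$ is at most $2r+a+1$.

\emph{Step 4: the degeneration.}
Let $Z^0$ be defined by the initial forms of lowest degree in
$y_0,\dotsc,y_{m-1}$. Its ideal contains $q^0\coloneqq x_my_m-z^2$. For
$g=x^\alpha z^{2k+\epsilon}\in P[z]$ with $\epsilon\in\{0,1\}$, set
$\hat g\coloneqq x^\alpha x_m^kz^\epsilon$. This monomial has degree
$\lceil\|g\|/2\rceil$, and the monomials $\hat g$ form a basis of $S/\id{q^0}$ over
$\kk[y_0,\dotsc,y_m]$. Let $I_X$ be the ideal generated by the forms that lie in
the extension of $\fa$ after setting $y_m=1$ and $x_m=z^2$. The $\hat g$ with
$g\in\fa$ form a basis of $I_X/\id{q^0}$, and the others form a basis of $S/I_X$.
The monomials outside $\fb P[z]$ contribute the Hilbert series of $R/\fb R$, and
those in $\mathcal M$ contribute the terms from Step~3. This proves (a).

Given a form in $I_Z$, substitute $y_m=1$ and $x_m=z^2-\sum_{i<m}x_iy_i$, and
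compare terms of lowest degree in $y_0,\dotsc,y_{m-1}$. This shows that its initial
form lies in $I_X$, so $X\subseteq Z^0$. Modulo $q^0$, the ideal $I_X$ is generated
by $\hat g$ and $\widehat{gz}$, where $g$ runs over the minimal generators of
$\fa$. Either $\widehat{gz}=z\hat g$ or these two monomials have the same degree.
By Step~3, the space $(I_X)_\rho$ generates $\mathcal F$.

\emph{Step 5: the remaining parts.}
By Step~2, every associated point of the subscheme $Z^+\subseteq Q$ defined by
$\fb R$ lies in the chart, so $Z^+\subseteq Z$. The support of $\II_{Z^+}/\II_Z$ is
$B$-stable. From its restriction to the chart, we see that this sheaf is supported
on the $m$-plane $x_0=\dotsb=x_m=z=0$ and has generic length $a$ there. Comparing
with (a), the Hilbert polynomials of $Z$ and $X$ differ by a polynomial of degree
less than $m$. Lemma~\ref{l:gg} now provides $\nu$. Append its parts to $\kappa$,
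and set $s_{r+a+i}\coloneqq\rho+i-1=\sigma_{r+a+i}(\kappa)$.
\end{proof}

We return to an arbitrary $n\geqslant3$.

\begin{proposition}\label{p:nonempty}
The Hilbert polynomials of the proper closed subschemes of $Q$ are the $p_\lambda$
with $\lambda_1\leqslant n$. If $\lambda$ has no part equal to $1$, then every point
of $\Hilb^\lambda(Q)$ has type $\lambda$.
\end{proposition}

\begin{proof}
Adding isolated points to the schemes in Lemma~\ref{l:exist} realizes each
$p_\lambda$. For the other assertions, we may assume that $n=2m+1$, because a smooth
quadric of dimension $2m$ is a hyperplane section of one of dimension $2m+1$. The
closure of each $B$-orbit contains a fixed point, and having type $\lambda$ is an
open condition. Hence, it suffices to consider a $B$-fixed $Z$.
Proposition~\ref{p:borel} and Lemma~\ref{l:slack} show that its Hilbert polynomial
is some $p_\lambda$, where necessarily $\lambda_1=\dim Z+1$.

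Suppose that $\lambda$ has no part equal to $1$. Then $\kappa=\lambda$ and no part
has positive slack. By Lemma~\ref{l:gg}, we have $\mathcal F\cong\OO_{Z'}$ for some
$Z'$ of type $\nu$. The induced map $I_X\to(S/I_{Z'})(-\rho)$ has kernel $I_{Z^0}$.
It is surjective because $(I_X)_\rho$ generates $\mathcal F$. Since $S/I_X$ is zero
or has depth at least $m+1\geqslant2$, the scheme $Z^0$ has type $\lambda$. By
openness, so does $Z$.
\end{proof}

\section{Deformations Inside A Linear Section}\label{s:def}

\noindent
In this section, we describe the subschemes of type $\lambda$ and their
infinitesimal deformations. Two pointed schemes are \emph{smoothly equivalent} if a
third one maps smoothly to both.

\begin{lemma}\label{l:transfer}
Let $Z\subset Q$ satisfy $H^1(\PP^{n+1},\II_Z(j))=0$ for $j=1,2$, and let $\Lambda$
be a linear subspace containing $Z$. The Hilbert schemes of $Q$, $\PP^{n+1}$, and
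$\Lambda$ are smoothly equivalent at $Z$. The same holds for their universal
families at each point of $Z$.
\end{lemma}

\begin{proof}
Consider the scheme of pairs $(Z',Q')$, where $Q'$ is a smooth quadric hypersurface
containing $Z'$. By cohomology and base change, it is smooth over
$\Hilb(\PP^{n+1})$ near $(Z,Q)$. It is also an \'etale-locally trivial bundle with
fibre $\Hilb(Q)$ over the homogeneous space of smooth quadrics. Both descriptions
respect the universal families. The same argument applies with linear subspaces in
place of quadrics.
\end{proof}

We call such a $Z$ \emph{unobstructed} if these Hilbert schemes are smooth at $Z$.

\subsection*{Divisors on singular quadrics}
For the rest of this section, $S$ is the coordinate ring of a linear subspace
$\Lambda$. Let $Y\subset\Lambda$ be a quadric of rank at least $3$ with equation
$q$, and set $A\coloneqq S/\id q$. Its singular locus is empty or has codimension
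$\operatorname{rank}q-1$. We recall the standard description of its divisors; see
\cite[Exercise~II.6.5]{Har77}.

When the rank is at least $5$, the ring $A$ is factorial. Otherwise, the ideal
$E\subset A$ of an effective divisor is isomorphic to $\fp^j(-b)$, where $q=uv-wz$
for suitable linear forms, $\fp\coloneqq\id{u,w}$, and $j,b\geqslant0$. The divisor
has degree $j+2b$. In rank $3$, we take $j\leqslant1$. The modules $\fp$ and
$\Hom_A(\fp,A)$ are maximal Cohen--Macaulay. The latter is generated by the
inclusion and the map $(u,w)\mapsto(z,v)$. In rank $4$, we have
$\fp^2=\operatorname{Sym}^2\fp$, so the relations among its generators
$(e_0,e_1,e_2)\coloneqq(u^2,uw,w^2)$ are generated by
\begin{equation}\label{e:rel}
 we_0-ue_1,\qquad ve_0-ze_1,\qquad we_1-ue_2,\qquad ve_1-ze_2 .
\end{equation}

\begin{lemma}\label{l:forms}
Let $\lambda=(d^a,\tau)$ be a nonclassical partition with no part equal to $1$,
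where the parts of $\tau$ are less than $d$. Each $Z\in\Hilb^\lambda(Q)$ lies in a
section $Y=Q\cap\Lambda$ of dimension $d$ and rank at least $2d+2-n$. Let
$M\subseteq E\subset A$ be the ideals of $Z$ and of its divisorial part. One of the
following holds.
\begin{enumerate}
\item[(0)] Either $d\geqslant m+2$ or $a$ is even, $E=\id f$, and $M=fJ$, where $J$
 is the ideal of a subscheme of type $\tau$.
\item[(1)] We have $d=m+1$, $a=2b+1\geqslant3$, $E\cong\fp(-b)$, and
 $E/M\cong(S/J)(-b-1)$, where $J$ is the ideal of a subscheme of type $\tau$.
\item[(2)] We have $d=m+1$, $a=2b+2$, $\tau=(m,\nu)$, $\operatorname{rank}q=4$,
 $E\cong\fp^2(-b)$, and $E/M\cong(S/J)(-b-2)$, where $J$ is the ideal of a
 subscheme of type $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{p:nonempty}, the scheme $Z$ has Hilbert series $G_\lambda$, so
it lies in a $(d+1)$-plane $\Lambda$. The corank of $Y$ is at most the codimension
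of $\Lambda$, which gives the bound on the rank. If $d\geqslant m+2$, then $A$ is
factorial. Hence $E=\id f$ with $\deg f=a$, and $E/M$ has series $T^aG_\tau$.

Suppose that $d=m+1$ and set $\rho\coloneqq\lceil a/2\rceil$. The Hilbert series of
$A$ is $G_{m+1}\sum_{c\geqslant0}T^{\lceil c/2\rceil}$, so that of $M$ is
\[
 G_{m+1}\sum_{c\geqslant a}T^{\lceil c/2\rceil}-T^\rho G_\tau .
\]
Thus $M_\rho\neq0$ when $a$ is odd, and $M_{\rho+1}\neq0$ when $a$ is even. The
ideal $E$ is generated in degree $(a+j)/2$, where we set $j=0$ if $A$ is factorial.
It follows that $j=1$ when $a$ is odd and $j\in\{0,2\}$ when $a$ is even. For
$j\leqslant1$, the ring $A/E$ has series $G_{(d^a)}$, so $E/M$ has series
$T^\rho G_\tau$. In rank $4$, the ring $A/\fp^2$ has series $(1+2T-T^2)G_{m+1}$. For
$j=2$, we deduce that $A/E$ has series $G_{(d^a,m)}$ and $E/M$ has series
$T^\rho(G_\tau-G_m)$. Nonnegativity of its coefficients forces $\tau=(m,\nu)$, and
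the series becomes $T^{\rho+1}G_\nu$.

In each case, $E/M$ has dimension at most one in the degree that generates $E$.
Hence, it is a shift of some $S/J$. The ideal $J$ is saturated because
$E/M\subseteq A/M$, and Proposition~\ref{p:nonempty} gives its type.
\end{proof}

We say that $Z$ has \emph{form} (0), (1), or (2) accordingly.

\subsection*{Infinitesimal deformations}
Below, $C$ is an Artinian local $\kk$-algebra and a tilde denotes a flat
deformation over $C$. We use three standard tools.
\begin{itemize}
\item[(T1)] If $H^1(\II_Z(j))=0$ for all $j$, then deformations of $Z$ are the same
 as graded deformations of $I_Z$; compare with \cite{PS85}. In particular, every
 form in $I_Z$ lifts, so forgetting $\tilde Y$ from a pair
 $\tilde Z\subset\tilde Y$ is a smooth operation.
\item[(T2)] In a smooth family, the ideal sheaf of a flat subscheme with nowhere
 dense fibres factors uniquely as the ideal of a relative effective Cartier divisor
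 times the ideal of a flat subscheme of codimension at least $2$. This is due to
 Fogarty \cite[\S1]{Fog68}; also see \cite[Theorem~I.1.13]{Kol96}.
\item[(T3)] Suppose that $u,z$ and $f\coloneqq uv-zw$, $g\coloneqq u\beta-z\alpha$
 are regular sequences, and set $\delta\coloneqq w\beta-v\alpha$. Then
 $\id{f,g}:\id{u,z}=\id{f,g,\delta}$ and $\id{f,g}:\delta=\id{u,z}$; see
 \cite[Corollary~2.3.10]{BH93}. It follows that lifting $u,v,w,z,\alpha,\beta$ over
 $C$ deforms $\id{f,g,\delta}$ flatly.
\end{itemize}
Let $U\subseteq Y$ be open with complement empty or of codimension at least $3$,
and assume that $\dim Y\geqslant2$. By depth, a graded maximal Cohen--Macaulay
$A$-module is the module of twisted sections of its sheaf over $U$, and these twists
have no $H^1$ on $U$. In particular $H^1(U,\OO_U)=0$, so a line bundle has at most
one extension across a small extension of $C$. Moreover,
$H^0(\tilde U,\OO(j))=\tilde A_j$.

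\begin{lemma}\label{l:zero}
Let $Z$ have form \textup{(0)} and let $Z'$ be defined by $J$. Assume that
$Z'\cap\operatorname{Sing}Y$ is empty or has codimension at least $3$ in $Y$. Every
deformation of $Z\subset Y$ satisfies $\tilde M=\tilde f\tilde J$ for unique
deformations $\id{\tilde f}$ and $\tilde J$. Moreover, $Z$ is unobstructed if and
only if $Z'$ is.
\end{lemma}

\begin{proof}
Set $U\coloneqq Y\setminus(Z'\cap\operatorname{Sing}Y)$. Away from $Z'$, the scheme
$\tilde Z$ is a relative Cartier divisor. On the smooth locus of $Y$, (T2) provides
a relative Cartier divisor inside $\tilde Z$. By uniqueness, these glue to a divisor
$\tilde D\subset\tilde U$. Its line bundle must be $\OO(\deg f)$, so $\tilde D$ is
cut out by a lift $\tilde f\in\tilde A$ of $f$. Taking sections over $\tilde U$
gives $\tilde M\subseteq\id{\tilde f}$, say $\tilde M=\tilde f\tilde J$. Up to a
shift, $\tilde A/\tilde J$ is the kernel of the surjection
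$\tilde A/\tilde M\to\tilde A/\id{\tilde f}$ of flat modules. Hence, it is a flat
deformation of $A/J$. The ideal $\id{\tilde f}$ is determined by $\tilde M$ away
from $Z'$, which proves uniqueness. Conversely, any $\tilde f$ and $\tilde J$ give a
deformation of $M$. Since the choice of $\tilde f$ is unobstructed, (T1) completes
the proof.
\end{proof}

The odd case requires no hypothesis on the singular locus.

\begin{lemma}\label{l:one}
Every subscheme of form \textup{(1)} is unobstructed.
\end{lemma}

\begin{proof}
The ideal $E$ is generated by $f_1\coloneqq u\beta-z\alpha$ and
$f_2\coloneqq w\beta-v\alpha$ for some forms $\alpha,\beta$ of degree $b$. Thus, the
divisorial part of $Z$ is defined in $\Lambda$ by the maximal minors of
\begin{equation}\label{e:matrix}
 \begin{bmatrix}u&w&\alpha\\z&v&\beta\end{bmatrix}.
\end{equation}
After operations on the first two columns, we may assume that $f_1\in M$. By (T3),
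we have $I_Z=\id{q,f_1}+f_2J$ with $J\supsetneq\id{u,z}$. Let $L$ be the $m$-plane
$u=z=0$. The module $N\coloneqq I_Z/\id{q,f_1}$ is a shift of $J/\id{u,z}$. Its
sheaf is invertible on an open set $L^\circ\subseteq L$ whose complement has
codimension at least $2$.

Given a deformation $\tilde I$ of $I_Z$, choose lifts
$\tilde q,\tilde f_1\in\tilde I$. The module
$\tilde N\coloneqq\tilde I/\id{\tilde q,\tilde f_1}$ deforms $N$ flatly. Along
$L^\circ$ it is locally cyclic, so its annihilator defines a flat deformation of
$L^\circ$. Sections of the normal bundle extend from $L^\circ$ to $L$ and the
Grassmannian is smooth. By induction on the length of $C$, this deformation is
therefore the restriction of a linear subspace $\tilde u=\tilde z=0$. As $\tilde q$
and $\tilde f_1$ annihilate $\tilde N$, we can write
\[
 \tilde q=\tilde u\tilde v-\tilde z\tilde w\qquad\text{and}\qquad
 \tilde f_1=\tilde u\tilde\beta-\tilde z\tilde\alpha
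\]
for some lifts of $v,w,\alpha,\beta$. The only associated prime of $\tilde N$ is the
generic point of $L$, so $\tilde u$ and $\tilde z$ annihilate $\tilde N$. Setting
$\tilde f_2\coloneqq\tilde w\tilde\beta-\tilde v\tilde\alpha$, (T3) gives
$\tilde I\subseteq\id{\tilde q,\tilde f_1,\tilde f_2}$. Hence
$\tilde I=\id{\tilde q,\tilde f_1}+\tilde f_2\tilde J$, where
$\tilde J\coloneqq\tilde I:\tilde f_2$ contains $\tilde u$ and $\tilde z$. As in the
previous proof, $\tilde J$ is a flat deformation of $J$.

Conversely, a deformation $\tilde J$ together with a lift of \eqref{e:matrix} whose
first column lies in $\tilde J$ determines a deformation of $Z$. By (P2) and (T1),
these data lift along every small extension of $C$.
\end{proof}

For the last form, the quadric itself is forced to remain singular. Given a nonempty
$\nu$, let $\Gamma_\nu\subseteq\PP^2\times\Hilb^\nu(\Lambda)$ be the closed subscheme
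of pairs $([c_0:c_1:c_2],Z')$ such that the four linear forms
\begin{equation}\label{e:lin}
 c_0w-c_1u,\qquad c_0v-c_1z,\qquad c_1w-c_2u,\qquad c_1v-c_2z
\end{equation}
vanish on $Z'$. By \eqref{e:rel}, it parametrizes the quotients
$E\to(S/I_{Z'})(-b-2)$.

\begin{lemma}\label{l:two}
A subscheme of form \textup{(2)} is unobstructed if and only if $\nu$ is empty or
$\Gamma_\nu$ is smooth at the point $E\to E/M$.
\end{lemma}

\begin{proof}
Consider triples over $C$ consisting of a coordinate change $g$ reducing to the
identity, a map $\psi\in\Hom_A(E,A)_0\otimes C$ reducing to the inclusion, and a
graded submodule $M'\subseteq E\otimes C$ that deforms $M$ with flat quotient.
Applying $g$ to the constant family $Y\times\Spec C$ and its ideal $\psi(M')$ gives a
deformation of $Z\subset Y$. The choices of $g$ and $\psi$ are unobstructed. The
choice of $M'$ is unique when $\nu$ is empty, and is otherwise governed by the germ
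of $\Gamma_\nu$. By (T1), it suffices to show that this map of deformation functors
is smooth.

Let $C'\to C$ be a small extension. Consider a deformation $\tilde Z\subset\tilde Y$
over $C'$ whose restriction to $C$ comes from a triple. After lifting $g$ and
applying its inverse, we may assume that $g=1$. Let $U$ be the smooth locus of $Y$,
whose complement has codimension $3$. Let $\mathcal L$ be the line bundle on $U$
associated to $\fp$. By (T2), the scheme $\tilde Z$ contains a relative Cartier
divisor $\tilde D\subset\tilde U$ whose ideal over $C$ is the image of $\psi$. Hence,
the constant family of line bundles $\mathcal L^{2}$ over $C$ extends to $\tilde U$.
The obstruction map $\Pic(U\times\Spec C)\to H^2(U,\OO_U)$ is a homomorphism into a
vector space of characteristic zero. Therefore, the constant family $\mathcal L$
also extends.

The sections $u,w$ of $\mathcal L(1)$ and the sections $1,z/u$ of $\mathcal L^{-1}$
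extend to $\tilde U$, because these sheaves have no $H^1$. Their four products are
linear forms $\tilde u,\tilde w,\tilde z,\tilde v$ that restrict to $u,w,z,v$ over
$C$ and satisfy $\tilde u\tilde v=\tilde w\tilde z$ on $\tilde U$. Thus, this
equation defines $\tilde Y$. After a coordinate change that is trivial over $C$, we
have $\tilde Y=Y\times\Spec C'$.

Since $H^1(U,\OO_U)=0$, the map $\psi$ extends to an isomorphism from the sheaf of
$E\otimes C'$ on $\tilde U$ to $\OO(-\tilde D)$. Taking twisted sections gives a lift
$\psi'$ whose image contains $\tilde M$. The cokernel of $\psi'$ is flat, because
$\psi'$ reduces to an injection. It follows that $(\psi')^{-1}(\tilde M)$ has flat
quotient and lifts $M'$.
\end{proof}

\begin{lemma}\label{l:gamma}
Let $\nu$ be a nonempty partition with parts between $2$ and $m$. The scheme
$\Gamma_\nu$ is smooth if and only if $\nu_1=m$, or $\nu_1=m-1$ and $\nu$ has at
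least two parts.
\end{lemma}

\begin{proof}
A subscheme of type $\nu$ spans an $l$-plane, where $l=\nu_1-1$ if $\nu$ has one part
and $l=\nu_1$ otherwise. The stated condition says that $l\geqslant m-1$. Taking the
span defines an equivariant morphism from the smooth scheme $\Hilb^\nu(\Lambda)$ onto
a Grassmannian, and such a morphism is smooth. Hence, we may replace $\Gamma_\nu$ by
the scheme $\Gamma$ of pairs $(c,\Pi)$ such that the forms \eqref{e:lin} vanish on
the $l$-plane $\Pi$.

The ideal generated by \eqref{e:lin} contains $(c_0c_2-c_1^2)\id{u,v,w,z}$. When $c$
lies on the conic $c_0c_2=c_1^2$, it defines an $m$-plane $L_c$. Otherwise, it
defines the vertex $V\cong\PP^{m-2}$ of $Y$. If $l\geqslant m-1$, then one of
$u,v,w,z$ is nonzero on $\Pi$, so $c_0c_2-c_1^2$ vanishes scheme-theoretically on
$\Gamma$. Thus, $\Gamma$ is the Grassmann bundle of $l$-planes in $L_c$ over a smooth
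conic. If $l\leqslant m-2$, then $\Gamma$ is the union of this bundle and the
irreducible locus where $\Pi\subseteq V$. These two loci meet and neither contains
the other, so $\Gamma$ is singular.
\end{proof}

\section{Partitions With No Part Equal To One}\label{s:none}

\noindent
This section establishes the first case of Theorem~\ref{t:main}. We begin with the
degeneration that distinguishes odd-dimensional quadrics.

\begin{example}\label{e:family}
Let $n=2m+1$ and use the coordinates from Section~\ref{s:non}. For $s\in\kk$, let
$\Lambda_s$ be the $(m+2)$-plane on which $x_{m-1}=-sz$ and $x_i=0$ for all $i<m-1$.
Set $u\coloneqq x_m$, $v\coloneqq y_m$, and $w\coloneqq z+sy_{m-1}$. The section
$Q\cap\Lambda_s$ has equation $q_s=uv-wz$, which has rank $4$ for $s\neq0$ and rank
$3$ for $s=0$. Let $J\supseteq\id{u,z}$ define a possibly empty subscheme of type
$\nu$, where the parts of $\nu$ lie between $2$ and $m$. For $k\geqslant1$, consider
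\[
 I_s\coloneqq\id{q_s}+u^k\bigl(\id{u,z}+vJ\bigr)
 \qquad\text{and}\qquad
 I'_s\coloneqq\id{q_s}+u^{k-1}\bigl(\id{u^2,uw}+w^2J\bigr).
\]
By \eqref{e:bdl}, the ideal $I_s$ defines a point of $\Hilb^\lambda(Q)$ for all $s$,
where $\lambda\coloneqq((m+1)^{2k},m,\nu)$. For $s\neq0$, the same holds for $I'_s$,
which is the kernel of the quotient of $u^{k-1}\fp^2$ given by $c=[0:0:1]$ and $J$.
Since $w^2=uv$ modulo $q_0$, we have $I'_0=I_0$. Thus, the two families have the
same flat limit.
\end{example}

\begin{proposition}\label{p:none}
Suppose that $\lambda_1\leqslant n$ and $\lambda$ has no part equal to $1$. The scheme
$\Hilb^\lambda(Q)$ is smooth if and only if $\lambda$ satisfies one of the three
conditions in the first case of Theorem~\ref{t:main}.
\end{proposition}

\begin{proof}
Suppose that $\lambda=(d^a,\lambda')$, where $d\geqslant m+2$ exceeds the parts of
$\lambda'$. Every $Z$ has form (0) on a quadric of rank at least $5$. Conversely,
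every $Z'\in\Hilb^{\lambda'}(Q)$ lies in a section of dimension $d$, so it arises
from some $Z$. By Lemma~\ref{l:zero}, we may replace $\lambda$ with $\lambda'$.
Hence, we may assume that all parts are at most $m+1$. If $\lambda$ is classical,
then smoothness follows from (P2) and Lemma~\ref{l:transfer}.

It remains to consider $\lambda=((m+1)^a,\tau)$ with $a\geqslant2$. When $a$ is odd,
Lemma~\ref{l:one} gives smoothness. When $a$ is even and no part equals $m$, every
$Z$ has form (0) and $Z'$ is empty or has codimension at least $3$ in $Y$.
Lemma~\ref{l:zero} again gives smoothness. Thus, assume that $a$ is even and
$\tau=(m,\nu)$.

If $n$ is even, then $Y$ always has rank at least $4$, so the points of form (0) are
smooth by Lemma~\ref{l:zero}. Sections of rank $4$ exist, and each point of
$\Gamma_\nu$ determines a subscheme of form (2) with $E=u^b\fp^2$.
Lemmas~\ref{l:two} and~\ref{l:gamma} yield the third condition.

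If $n$ is odd, let $\Sigma\subseteq\Hilb^\lambda(Q)$ be the scheme-theoretic image of
the projective scheme of pairs $D\subseteq Z$, where $D$ has Hilbert polynomial
$p_{((m+1)^a)}$. No $Z$ of form (2) lies in $\Sigma$. Indeed, $D$ has the same degree
as $Z$, so it would contain the divisorial part of $Z$, whose Hilbert polynomial is
larger. On the other hand, let $Z$ have form (0) on a section of rank $4$. By (T1),
each infinitesimal deformation of $Z$ in $Q$ lies in a deformation of this section.
Lemma~\ref{l:zero} shows that it factors through $\Sigma$, so $Z$ is an interior
point of $\Sigma$. By Example~\ref{e:family}, the interior of $\Sigma$ and the
complement of $\Sigma$ have a common limit point. This point lies on two irreducible
components, so it is singular.
\end{proof}

\section{Singular Hilbert Schemes}\label{s:sing}

\noindent
This section shows that parts equal to $1$ almost always create singularities.
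Appending such a part adds $1$ to the Hilbert polynomial. Near the disjoint union of
a subscheme and a reduced point, $\Hilb^{p+1}(Q)$ is \'etale-locally isomorphic to
$\Hilb^p(Q)\times Q$. Hence, for $\deg p<n$,
\begin{equation}\label{e:persist}
 \text{if $\Hilb^p(Q)$ is singular, then $\Hilb^{p+1}(Q)$ is singular.}
\end{equation}

Let $X$ be $Q$ or a projective space, and let $\NN^p(X)$ parametrize the pairs
$W\subset Z$ in $X$ with Hilbert polynomials $p$ and $p+1$. The sheaf $\II_W/\II_Z$ is
the residue field $\kk_x$ at a point $x$. Sending $(W,Z)$ to $(W,x)$ identifies
$\NN^p(X)$ with $\PP(\II)=\operatorname{Proj}\operatorname{Sym}\II$, where $\II$ is the
ideal of the universal family $\WW\subset\Hilb^p(X)\times X$. Let
$\iota\colon\NN^p(X)\to\Hilb^{p+1}(X)$ be the other projection.

\begin{lemma}\label{l:iota}
The map $\iota$ is \'etale at $(W,Z)$ if $x\notin W$ or
$\operatorname{depth}\OO_{W,x}\geqslant2$. Assume further that $\deg p<\dim X$ and no
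member of $\Hilb^p(X)$ has a zero-dimensional associated point. Then $\iota$ is a
closed immersion. If, in addition, $\Hilb^{p+1}(X)$ is smooth, then $\iota$ is also an
open immersion.
\end{lemma}

\begin{proof}
The map $\iota$ is a relative Quot scheme. Its relative tangent space is
$\Hom(\kk_x,\OO_W)$ and its obstructions lie in $\Ext^1(\kk_x,\OO_W)$; see
\cite[Proposition~2.2.7]{HL10}. This gives the first assertion. Under the further
assumption, $\iota$ is unramified. It is also injective, since $\II_W/\II_Z$ is the
largest subsheaf of $\OO_Z$ of finite length. Being proper, it is a closed
immersion.

The fibres of $\PP(\II)$ are nonempty projective spaces. Hence, each connected
component of $\NN^p(X)$ contains a point with $x\notin W$, where $\iota$ is \'etale.
When $\Hilb^{p+1}(X)$ is smooth, this component is a closed subscheme of an integral
connected component and contains a nonempty open subscheme of it. The two therefore
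coincide.
\end{proof}

For the rest of this section, $\kappa$ is a nonempty partition whose parts lie
between $2$ and $n-1$. Set $H\coloneqq\Hilb^\kappa(Q)$ and
$\NN\coloneqq\NN^{p_\kappa}(Q)$. By Proposition~\ref{p:nonempty}, all of
Lemma~\ref{l:iota} applies.

\begin{lemma}\label{l:2pts}
The scheme $\Hilb^{(\kappa,1,1)}(Q)$ is singular.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:exist}, some $W\in H$ is smooth at a point $x$, of codimension $c$
with $2\leqslant c<n$. Choose local coordinates such that
$\II_{W,x}=\id{t_1,\dotsc,t_c}$. Let $Z$ agree with $W$ away from $x$ and have
\[
 \II_{Z,x}\coloneqq\fm_x\id{t_1,t_2}+\id{t_3,\dotsc,t_c}.
\]
This is the limit, as $y\in W$ approaches $x$, of the ideals
$\{g\in\II_W\mid\partial_1g(x)=\partial_2g(y)=0\}$. Each of the two embedded points is
a limit of isolated points, because $\PP(\II_W)$ is the blow-up of $Q$ near a smooth
point of $W$. If the Hilbert scheme were smooth, its dimension at $Z$ would
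therefore be $\dim_WH+2n$.

Every first-order deformation of $W$ is induced near $x$ by a vector field, so it
extends to the pair $W\subset Z$. The deformations of the pair that fix $W$ form the
space $\Hom(\II_Z,\kk_x^2)$. Its dimension is $2(2n-c+1)$, because $\II_{Z,x}$ has
$2n-c+1$ minimal generators. Since $\Hom(\kk_x^2,\OO_W)=0$, deformations of the pair
inject into those of $Z$. The tangent space at $Z$ thus has dimension at least
$\dim_WH+2(2n-c+1)>\dim_WH+2n$.
\end{proof}

\begin{lemma}\label{l:2sizes}
If $\kappa$ has parts of two different sizes, then $\Hilb^{(\kappa,1)}(Q)$ is singular.
\end{lemma}

\begin{proof}
Suppose that it is smooth. By \eqref{e:persist} and Lemma~\ref{l:iota}, so are $H$ and
$\NN$. The scheme $W$ in Lemma~\ref{l:exist} is connected, so two of its components
having different dimensions meet at some point $x$. As $\WW$ is flat over $H$, two
distinct irreducible components $\WW_1$ and $\WW_2$ of $\WW$ pass through $(W,x)$.

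Each component of $\NN$ is integral and dominates a component of $H\times Q$. It
follows that $\II\cdot\OO_\NN=\OO_{\PP(\II)}(1)$. Hence, the preimage of $\WW$ is an
effective Cartier divisor having degree $-1$ on each line in a fibre. Let $F$ be the
sum, with multiplicities, of its components that map into $\WW_2$. This divisor is
Cartier because $\NN$ is smooth. All fibres over $\WW$ have positive dimension, since
$\WW$ has codimension at least $2$. The divisor $F$ has degree $0$ on a line over a
general point of $\WW_1$, and degree $-1$ on a line over a general point of $\WW_2$.
Both lines specialize to lines in the projective space over $(W,x)$, where their
degrees must agree. This is a contradiction.
\end{proof}

When all parts of $\kappa$ have the same size, $H$ is smooth by
Proposition~\ref{p:none}, and we can decide when $\NN$ is smooth.

\begin{lemma}\label{l:nested}
Let $\kappa=(d^a)$. The scheme $\NN$ is singular if and only if $d=m+1$, the integer
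$a\geqslant3$ is odd, and $n\geqslant5$.
\end{lemma}

\begin{proof}
By (P2) and Lemma~\ref{l:forms}, each $W\in H$ is a complete intersection in
$\PP^{n+1}$, unless $d=m+1$ and $a\geqslant3$ is odd. In that case, $W$ is defined by
linear forms and the minors of \eqref{e:matrix}. Varying the equations, or the linear
forms and the matrix entries, gives a parameter space that is smooth over
$\Hilb(\PP^{n+1})$; see \cite{Ell75}. The values of these forms at a point $x\in W$
vary independently. By Lemma~\ref{l:transfer}, the scheme $\WW$ is smooth at $(W,x)$
unless the matrix vanishes at $x$. Over a smooth point of $\WW$, the scheme $\NN$ is
the blow-up of a smooth scheme along a smooth centre.

Where the matrix vanishes, $\WW$ is smoothly equivalent to the origin in the variety
of $(2\times3)$-matrices of rank at most one. Its codimension in $H\times Q$ is
$c\coloneqq n-m$. After multiplying by a smooth factor and completing, we may
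therefore assume that $\II$ is generated by the three maximal minors of a matrix
$\mathbf X$ of coordinates and by further coordinates $t_1,\dotsc,t_{c-2}$.

When $n\leqslant4$, we have $c=2$. The scheme $\PP(\II)$ is then defined by
$\mathbf X\xi=0$ with $\xi\in\PP^2$, so it is smooth. When $n\geqslant5$, we have
$c\geqslant3$, and $\PP(\II)$ lies in a $\PP^c$-bundle. Its equations come from the
rows of $\mathbf X$ and from Koszul relations. At the point dual to the generator
$t_1$, their linear parts span only $t_2,\dotsc,t_{c-2}$. The tangent space there
exceeds the dimension of the base by $3$. Since each connected component of $\NN$ has
an open subset isomorphic to an open subset of $H\times Q$, the scheme $\NN$ is
singular. Such points do occur: take $Y$ of rank $4$, $\alpha=0$, $\beta=u^b$, and $x$
in the vertex $\PP^{m-2}$.
\end{proof}

Curves supply the last family of singular examples.

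\begin{lemma}\label{l:curves}
The scheme $\Hilb^{(2^a,1)}(Q)$ is singular when $a\in\{2,3\}$. For $n=3$, it is also
singular when $a=5$ or $a$ is even.
\end{lemma}

\begin{proof}
Set $\kappa\coloneqq(2^a)$. By Lemma~\ref{l:iota}, it suffices to show that the image
of $\iota$ is not open. In each case, we give a family of curves with no
zero-dimensional associated points and Hilbert polynomial $p_\kappa+1$ whose flat
limit contains a curve with Hilbert polynomial $p_\kappa$. The varieties of lines in
$Q$, and of lines through a given point, are irreducible.

For $a=2$, specialize two skew lines to two incident lines. For $a=3$ and $n=3$, we
have $p_\kappa=3t+1$. Specialize a line disjoint from a smooth conic to a line that
meets it. For $a=3$ and $n\geqslant4$, we have $p_\kappa=3t$. Take a smooth conic in a
plane contained in $Q$, attach a general line through one of its points, and
specialize this line into the plane. For $a=5$ and $n=3$, we have $p_\kappa=5t-1$.
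Take an elliptic quartic on a smooth hyperplane section $Y$, attach a general line
through one of its points, and specialize this line into $Y$. Finally, for $n=3$ and
$a=2k$, use the family $I'_s$ in Example~\ref{e:family} with $J=\id1$. Its general
member is a divisor on a smooth surface, and its limit contains the complete
intersection $q_0=u^k=0$.
\end{proof}

\section{Classifying Smooth Hilbert Schemes}\label{s:main}

\noindent
To finish, we show that the surviving partitions $(d^a,1)$ give smooth Hilbert
schemes. In each case, the map $\iota$ turns out to be an isomorphism.

\begin{proposition}\label{p:iso}
Let $\kappa=(d^a)$ with $2\leqslant d\leqslant n-1$. Suppose that $a=1$, or
$d\geqslant3$, or both $n\geqslant4$ and $a\geqslant4$. Then
$\iota\colon\NN\to\Hilb^{(\kappa,1)}(Q)$ is an isomorphism.
\end{proposition}

\begin{proof}
When $\kappa$ is classical, \cite[Theorem~A]{SS23} shows that
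$\Hilb^{(\kappa,1)}(\PP^{n+1})$ is smooth and irreducible; the only exceptions among
the partitions $(d^a,1)$ are $(2,2,1)$ and $(2,2,2,1)$. By Lemma~\ref{l:iota}, the map
$\iota$ for $\PP^{n+1}$ is an isomorphism. The map for $Q$ is a base change of it.

Otherwise, we have $d\geqslant m+1$ and $d\geqslant3$, so $n\geqslant4$ and
$m\geqslant2$. Each $W\in\Hilb^\kappa(Q)$ is Cohen--Macaulay of dimension at least $2$,
so $\iota$ is an open and closed immersion. It remains to show that each
$Z\in\Hilb^{(\kappa,1)}(Q)$ contains a subscheme with Hilbert polynomial $p_\kappa$. As
before, we may assume that $n$ is odd. Apply Proposition~\ref{p:borel} to a $B$-fixed
point in the closure of the orbit of $Z$. Since $d-1$ is not a part of $(\kappa,1)$,
Lemma~\ref{l:slack} shows that no part of size $d$ has positive slack. Hence
$\nu=(1)$, and $X\subset Z^0$ has colength one. The coordinate ring of $X$ has depth
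at least $m+1$, so its local rings at closed points have depth at least
$m\geqslant2$. By Lemma~\ref{l:iota}, the image of $\iota$ for $\PP^{n+1}$ contains a
neighbourhood of $Z^0$. This image is stable under $\operatorname{GL}_{n+2}$, so it
contains $Z$.
\end{proof}

The quadric threefold needs a direct tangent space calculation.

\begin{proposition}\label{p:three}
If $n=3$ and $a=2b+1\geqslant7$, then $\iota\colon\NN\to\Hilb^{(2^a,1)}(Q)$ is an
isomorphism.
\end{proposition}

\begin{proof}
We first prove that each first-order deformation of $Z$ extends to the pair
$(W,Z)\in\NN$. We may assume that $x\in W$. The curve $W$ has form (1), so its ideal in
$Q$ is generated by a linear form $\ell$ and the forms $f_1,f_2$ from
Lemma~\ref{l:one}. Let $\varphi\colon\II_W\to\kk_x$ have kernel $\II_Z$.

Suppose that $\varphi(\ell)\neq0$. A first-order deformation of $Z$ induces a map
$\theta\colon\II_Z\to\OO_W$, which we must extend to $\II_W$. As
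$\fm_x\II_W\subseteq\II_Z$, it extends to a map
$\II_W\to\mathcal Hom_W(\fm_x,\OO_W)$. Since $\II_W=\II_Z+\id\ell$, it is enough to
show that $\theta(\ell)\in\Hom_W(\fm_x,\OO_W(1))$ lies in $H^0(\OO_W(1))$. This holds if
the map $\Ext^1_W(\kk_x,\OO_W(1))\to H^1(\OO_W(1))$ is injective. By Serre duality, its
transpose is the evaluation map
$H^0(\omega_W(-1))\to\omega_W(-1)\otimes\kk_x$. Dualizing the Hilbert--Burch resolution
\[
 0\longrightarrow\OO_{\PP^3}(-b-2)^2\longrightarrow
 \OO_{\PP^3}(-2)\oplus\OO_{\PP^3}(-b-1)^2\longrightarrow\OO_{\PP^3}
 \longrightarrow\OO_W\longrightarrow0
\]
shows that $\omega_W(-1)$ is a quotient of $\OO_{\PP^3}(b-3)^2$. As $b\geqslant3$, the
evaluation map is surjective.

Suppose that $\varphi(\ell)=0$. After column operations, we also have
$\varphi(f_1)=0$. In $\OO_{Q,x}$, set $\mathfrak c\coloneqq\id{\ell,f_1}$. By (T3), we have
$\II_W=\mathfrak c:\II_L$ and $\II_W/\mathfrak c\cong\OO_L$, where $L$ is the line
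$\ell=u=z=0$. Hence $x\in L$, and $\II_Z/\mathfrak c\cong\fm_x\OO_L$ is free of rank one
over $\OO_{L,x}$. Given a deformation $\tilde\II_Z$, lift $\mathfrak c$ to a complete
intersection $\tilde{\mathfrak c}\subseteq\tilde\II_Z$. The quotient is flat and cyclic,
so its annihilator $\tilde\II_L$ is a flat deformation of the complete intersection
$\II_L$. By (T3), the ideal $\tilde{\mathfrak c}:\tilde\II_L$ is a flat deformation of
$\II_W$. It contains $\tilde\II_Z$, so the two agree away from $x$, and we obtain a
deformation of the pair.

Thus, the closed immersion $\iota$ is bijective on tangent spaces. Its source is
smooth by Lemma~\ref{l:nested}, so it is an open immersion. The complement of its image
is closed and $B$-stable. Hence, it suffices to show that each $B$-fixed $Z$ lies in the
image.

Use the notation from the proof of Proposition~\ref{p:borel}. Here $r=0$, and
$\mathcal M$ consists of the $a$ monomials of $\kk[x_0,z]$ outside $\fa$. Suppose that
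$x_0\notin\fa$. Since $a\geqslant4$, strong stability gives $z^2\in\mathcal M$, so two
elements of $\mathcal M$ have norm $2$. The bound \eqref{e:norm} then improves to
$\|g\|\leqslant c-1$ for all $c\geqslant3$. The parts with $c=3$ and $c=5$ have positive
slack, and Lemma~\ref{l:slack} produces two parts equal to $1$. This contradiction
shows that $\fa=\id{x_0,z^a}$. Hence, $Z$ contains a divisor of degree $a$ on the
quadric cone $x_0=0$. The proof of Lemma~\ref{l:forms} shows that such a divisor has
Hilbert polynomial $p_{(2^a)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:nonempty} identifies the nonempty Hilbert schemes, and
Proposition~\ref{p:none} treats partitions with no part equal to $1$. Suppose that
$\lambda$ has $k\geqslant1$ parts equal to $1$ and $b$ parts equal to $n$. Since
$\Pic Q$ is generated by $\OO_Q(1)$, (T2) gives
\[
 \Hilb^\lambda(Q)\cong|\OO_Q(b)|\times\Hilb^\mu(Q).
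\]
Write $\mu=(\kappa,1^k)$, where the parts of $\kappa$ lie between $2$ and $n-1$. When
$\kappa$ is empty, $\Hilb^\mu(Q)$ has the same completed local rings as the Hilbert
scheme of $k$ points on $\PP^n$. The latter is smooth exactly when $k\leqslant3$; see
\cite[Theorem~A]{SS23}.

When $\kappa$ is nonempty, Lemma~\ref{l:2pts} and \eqref{e:persist} show that
smoothness forces $k=1$. Lemma~\ref{l:2sizes} then forces $\kappa=(d^a)$. The pairs
$(d,a)$ that satisfy none of the five listed conditions are precisely those in
Lemmas~\ref{l:nested} and~\ref{l:curves}. Their Hilbert schemes are singular, where
the first family also uses Lemma~\ref{l:iota}. For all other pairs,
Propositions~\ref{p:iso} and~\ref{p:three} identify $\Hilb^\mu(Q)$ with $\NN$, which is
smooth by Lemma~\ref{l:nested}.
\end{proof}

\section{Two Examples}

\noindent
We close with the Grassmannian of lines and with the smallest examples that display
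the role of parity.

\begin{example}
Under the Pl\"ucker embedding, $\Gr(2,4)$ is the quadric with $n=4$ and $m=2$. In the
first case of Theorem~\ref{t:main}, every part of $\tau$ equals $2$, so one of the
three conditions always holds. Hence, $\Hilb^\lambda(\Gr(2,4))$ is smooth if and only
if $\lambda$ has no part equal to $1$ or $\mu$ is one of
\[
 (3^a,1),\qquad(2^a,1)\text{ with }a\notin\{2,3\},\qquad(1),\qquad(1,1),\qquad(1,1,1).
\]
These are the same partitions as for $\PP^4$ in \cite[Theorem~A]{SS23}, although they
index different polynomials.
\end{example}

\begin{example}
For $m=2$, the partition $(3,3,2)$ gives the polynomial $t^2+3t+1$. It is realized by
a quadric surface and a line meeting at a point, which has form (0), and by two planes
meeting at a point, which has form (2). In $\PP^4$, these configurations lie on two
intersecting components of the Hilbert scheme \cite{CCN11}. On the quadric fourfold,
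their loci have disjoint closures and the Hilbert scheme is smooth. On the quadric
fivefold, Example~\ref{e:family} joins them and the Hilbert scheme is singular.

Among even-dimensional quadrics, singularities with no part equal to $1$ first occur
for $n=6$, where $\lambda=(4,4,3,2)$ is an example. The vertex of a four-dimensional
section of rank $4$ is a line. It has just enough room for a residual subscheme of type
$(2)$, which creates the second component in Lemma~\ref{l:gamma}.
\end{example}

\end{document}
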